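\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\newcommand\Z{\mathbb Z}

\title[Partitionability and Stanley Depth]{Partitionable Complexes and Stanley Depth:\\ Three NP-Completeness Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of partitioning a simplicial complex into intervals. First we prove that deciding whether a pure $d$-dimensional complex is partitionable is NP-complete for every $d\ge2$. This settles a problem from the list of Kaibel and Pfetsch. Second, we show that for $d\ge3$ the problem stays NP-complete on constructible, hence Cohen--Macaulay, complexes. Finally, we prove that Stanley depth is NP-hard to compute, both for squarefree monomial ideals and for their quotient rings, and that it is NP-hard to decide whether a given ring satisfies Stanley's depth inequality.
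\end{abstract}

\maketitle

\section{What is a partitioning, and how hard is it to find?}

We begin with the definitions needed for the main results. Simplicial complexes are finite, contain the empty face, and are given by their facets. For faces $R\subseteq T$, the \emph{interval} with \emph{bottom} $R$ and \emph{top} $T$ is $[R,T]:=\{\,\sigma\mid R\subseteq\sigma\subseteq T\,\}$. A \emph{partitioning} of a pure complex $\Delta$ is a decomposition
\[
\Delta=\bigsqcup_{F\text{ a facet}}[R(F),F],
\]
and $\Delta$ is \emph{partitionable} if it has one.

\begin{example}[Graphs]\label{ex:graphs}
In a partitioning of a pure one-dimensional complex, one interval contains two vertices and every other contains at most one. A component that is a tree must contain the exceptional edge. Any component can be partitioned with this edge, by orienting a spanning tree away from it. A component with a cycle can also do without it, since its vertices can be matched to incident edges. Hence a graph is partitionable exactly when at most one component is a tree.
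\end{example}

Our first theorem shows that no such test should be expected in higher dimension.

\begin{theorem}\label{thm:part}
For every fixed $d\ge2$, it is NP-complete to decide whether a pure $d$-dimensional simplicial complex is partitionable. Under the Exponential Time Hypothesis there is no algorithm with running time $2^{o(f)}$, where $f$ is the number of facets.
\end{theorem}

Exhaustive search takes time $2^{O(f)}$ for fixed $d$, so the lower bound is tight. Kleinschmidt and Onn \cite{KO96} studied partitionability from an algorithmic viewpoint, and Noble \cite{Nob96} proved that the problem is in NP even when $d$ is part of the input. Kaibel and Pfetsch \cite{KP03} list its complexity as open. The closest earlier result is the theorem of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW19} that shellability is NP-complete for $d\ge2$. It does not decide our problem, because a complex that is not shellable may still be partitionable.

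Much of the interest in partitionings comes from the conjecture of Stanley \cite{Sta79} and Garsia \cite{Gar80} that Cohen--Macaulay complexes are partitionable. Duval, Goeckner, Klivans and Martin \cite{DGKM16} disproved it with a three-dimensional constructible complex. One might still hope to describe the exceptions. Our second theorem says that they are as hard to recognize as non-partitionable complexes in general.

\begin{theorem}\label{thm:cm}
For every fixed $d\ge3$, partitionability remains NP-complete when the input is guaranteed to be a constructible $d$-dimensional complex, and hence Cohen--Macaulay over every field.
\end{theorem}

There is an algebraic counterpart. Let $S=K[x_1,\dots,x_n]$, where $K$ is a field, and let $J\subsetneq I$ be monomial ideals. A \emph{Stanley decomposition} writes the vector space $I/J$ as a finite direct sum of spaces $mK[Z]$. Here $m$ is a monomial, $Z$ is a set of variables, and $mK[Z]$ is free over $K[Z]$. The \emph{Stanley depth} $\sdepth(I/J)$ is the maximum, over all such decompositions, of the smallest $|Z|$. Stanley \cite{Sta82} conjectured that $\sdepth\ge\depth$. This implies the partitionability conjecture \cite{HJY08}, so it too fails by \cite{DGKM16}. Herzog, Vladoiu and Zheng \cite{HVZ09} showed that Stanley depth is computable, by a search through interval partitions. We know of no earlier hardness result for it.

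\begin{theorem}\label{thm:sdepth}
Let the input be a squarefree monomial ideal $I\subset S$, given by its generators. Each of the following problems is NP-complete on the indicated inputs.
\begin{itemize}
\item[(a)] Given that $\dim S/I=3$, decide whether $\sdepth(S/I)=3$.
\item[(b)] Given that $S/I$ is Cohen--Macaulay of dimension $4$, decide whether $\sdepth(S/I)\ge\depth(S/I)$.
\item[(c)] Given that $I$ is generated in degrees at least $n-4$, decide whether $\sdepth(I)\ge n-2$.
\end{itemize}
\end{theorem}

The three theorems are proved in Sections \ref{sec:two}, \ref{sec:cm} and \ref{sec:ideals}. The last two proofs use a ball with five tetrahedra from \cite{DGKM16}, where it appears as a small relative counterexample. We show that it can act as a Boolean variable. The proof of Theorem \ref{thm:cm} also extends the pigeonhole gluing of \cite{DGKM16} to a subcomplex that is not induced.

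\section{Preliminaries on Interval Partitions}

We abbreviate the face $\{a,b,c\}$ by $abc$. In a partition into intervals, we say that $T$ \emph{covers} $\sigma$ if $\sigma$ lies in the interval with top $T$. Two facts will be used repeatedly. If $T$ covers $\sigma$ and $\tau$, then it covers $\sigma\cap\tau$. In a partitioning, a face that lies in only one facet is covered by that facet.

If $A$ is a subcomplex of a pure complex $X$, a \emph{partitioning of $(X,A)$} is a partition of $X\setminus A$ into intervals whose tops are facets.

A pure complex is \emph{shellable} if its facets can be ordered so that the new faces brought by each facet form an interval. A pure $d$-complex is \emph{constructible} if it is a simplex, or the union of two constructible $d$-complexes whose intersection is a constructible $(d-1)$-complex. Shellable complexes are partitionable and constructible, constructible complexes are Cohen--Macaulay over every field, and all skeleta of a simplex are shellable; see \cite[Section 11]{Bjo95}.

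\begin{lemma}[See Section 2 of \cite{HVZ09}]\label{lem:hvz}
Let $J\subsetneq I\subseteq S$ be squarefree monomial ideals, and let $\mathcal P$ consist of the sets $U\subseteq\{1,\dots,n\}$ with $\prod_{i\in U}x_i\in I\setminus J$. Then $\sdepth(I/J)\ge k$ if and only if $\mathcal P$ can be partitioned into intervals whose tops all have at least $k$ elements.
\end{lemma}

In particular, a pure $d$-complex is partitionable if and only if its Stanley--Reisner ring has Stanley depth $d+1$.

\begin{lemma}\label{lem:cone}
A pure complex $\Delta$ is partitionable if and only if the cone over it is. The cone over a constructible complex is constructible.
\end{lemma}

\begin{proof}
Let $v$ be the apex. A partitioning $\{[R,F]\}$ of $\Delta$ gives the partitioning $\{[R,F\cup v]\}$ of the cone. Conversely, a partitioning $\{[R,F\cup v]\}$ of the cone gives $\{[R\setminus v,F]\}$, because a face $\sigma\in\Delta$ lies in $[R\setminus v,F]$ exactly when $\sigma\cup v$ lies in $[R,F\cup v]$. The second statement follows by induction, since coning commutes with unions and intersections.
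\end{proof}

The next construction takes care of faces that play no role in a reduction. Let $A$ be a complex of dimension less than $d$, and let $Z$ be a set of $d+1$ new vertices. Define
\[
B_d(A):=\{\,\sigma\cup\tau\mid \sigma\in A,\ \tau\subseteq Z,\ |\sigma|+|\tau|\le d+1\,\}.
\]
Its faces that avoid $Z$ are exactly the faces of $A$.

\begin{lemma}\label{lem:pad}
\mbox{}
\begin{itemize}
\item[(i)] $B_d(A)$ is a pure shellable $d$-complex.
\item[(ii)] For any set $U$ of vertices of $A$, the set $B_2(A)\setminus\{\{u\}\mid u\in U\}$ is a disjoint union of intervals whose tops are facets.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma\in A$, call the set of faces $\sigma\cup\tau$ with $\tau\subseteq Z$ the \emph{block} of $\sigma$. It is a copy of a skeleton of the simplex on $Z$, and its maximal elements have $d+1$ vertices. List the blocks by increasing $|\sigma|$, and list the facets of each block in a shelling order of that skeleton. A face of $\sigma\cup\tau$ that does not contain $\sigma$ lies in an earlier block. So the new faces of $\sigma\cup\tau$ form an interval, which proves (i).

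For (ii), write $Z=\{z_1,z_2,z_3\}$. The block of $u\in U$, with $\{u\}$ removed, is the disjoint union of the intervals $[uz_i,\,uz_iz_{i+1}]$ for $i\in\Z/3$. Partition the other blocks as in (i).
\end{proof}

All reductions start from a 3-CNF formula $\varphi$ in which each clause involves three distinct variables. We assume that every variable occurs at least twice. This is harmless, since a clause containing a variable that occurs nowhere else can be deleted.

In Sections \ref{sec:cm} and \ref{sec:ideals} we use the standard splitting of variables \cite{Tov84}. Replace each occurrence of a literal in $\varphi$ by a new variable, and call the resulting clauses \emph{main}. Suppose $\xi_1,\dots,\xi_k$ replace the occurrences of $x$ and $\neg x$. Let $\lambda_i$ be $\xi_i$ if it replaces $x$, and $\neg\xi_i$ otherwise. Add the \emph{auxiliary} clauses $\lambda_i\vee\neg\lambda_{i+1}$ for $i\in\Z/k$, which force all $\lambda_i$ to be equal.

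The resulting formula $\psi$ is satisfiable if and only if $\varphi$ is. Each variable of $\psi$ occurs in exactly three clauses: positively in a main clause, positively in an auxiliary clause, and negatively in another auxiliary clause.

\section{On Two-Dimensional Complexes}\label{sec:two}

We build a complex from three kinds of gadgets. Each consists of triangles, and some of its edges are declared \emph{critical}.

\begin{itemize}
\item The \emph{plug} is a single triangle $hpq$, with critical edges $hp$ and $hq$.
\item A variable $x$ with $k\ge2$ occurrences in $\varphi$ has a \emph{wheel}. This is the cone with apex $h$ over a cycle on new vertices $x_1,\bar x_1,\dots,x_k,\bar x_k$. Its critical edges are the $2k$ spokes at $h$ and the $k$ edges $x_i\bar x_i$. The $i$-th occurrence of $x$ is \emph{represented} by $x_i$ if it is positive, and by $\bar x_i$ if it is negative.
\item A clause whose literals are represented by $t_1,t_2,t_3$ has a new vertex $r$ and the triangles $t_1t_2t_3$, $t_1t_2r$, $t_1t_3r$. Its critical edges are $t_1t_2$, $t_1t_3$, $t_1r$ and $t_2t_3$.
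\end{itemize}

No edge belongs to two gadgets. Let $A$ be the graph formed by all vertices and all non-critical edges of the gadgets. Let $\Delta_\varphi$ be the union of $B_2(A)$ and the gadgets. It is pure of dimension two, and a critical edge lies only in triangles of its own gadget.

\begin{lemma}\label{lem:two}
The complex $\Delta_\varphi$ is partitionable if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Suppose we have a partitioning. The plug covers $hp$ and $hq$, so it covers $h$. Therefore no triangle of a wheel covers two spokes. A wheel has as many spokes as triangles, so each triangle covers exactly one.

If $hx_i\bar x_i$ covers $h\bar x_i$, then $h\bar x_ix_{i+1}$ covers $hx_{i+1}$, and so $hx_{i+1}\bar x_{i+1}$ covers $h\bar x_{i+1}$. Thus either $hx_i\bar x_i$ covers $h\bar x_i$ for every $i$, or it covers $hx_i$ for every $i$. This triangle also covers $x_i\bar x_i$, which lies in no other triangle. Hence the wheel covers all vertices $\bar x_i$ in the first case and all vertices $x_i$ in the second. Set $x$ to true in the first case and to false in the second. Every vertex that represents a false literal is then covered by a wheel.

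A clause gadget has four critical edges and three triangles. One triangle covers two critical edges, and so covers their common vertex. This vertex is not $r$, which lies on only one critical edge. So it is some $t_j$, and the literal that $t_j$ represents is true.

Conversely, fix a satisfying assignment. Put $R(hpq)=h$, and in the wheel of $x$ put
\[
\begin{array}{lll}
R(hx_i\bar x_i)=\bar x_i, & R(h\bar x_ix_{i+1})=hx_{i+1} & \text{if $x$ is true},\\
R(hx_i\bar x_i)=x_i, & R(h\bar x_ix_{i+1})=h\bar x_i & \text{if $x$ is false}.
\end{array}
\]
In each clause select one true literal and use the corresponding row below.
\begin{center}
\begin{tabular}{cccc}
\toprule
selected & $R(t_1t_2t_3)$ & $R(t_1t_2r)$ & $R(t_1t_3r)$\\
\midrule
$t_1$ & $t_2t_3$ & $t_1$ & $t_1t_3$\\
$t_2$ & $t_2$ & $t_1r$ & $t_1t_3$\\
$t_3$ & $t_3$ & $t_1t_2$ & $t_1r$\\
\bottomrule
\end{tabular}
\end{center}
These intervals are pairwise disjoint. Their union consists of the gadget triangles, the critical edges and a set $U$ of vertices. Lemma \ref{lem:pad}(ii) partitions the remaining faces.
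\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
For fixed $d$ a proposed partitioning can be checked face by face, so the problem is in NP. Lemmas \ref{lem:two} and \ref{lem:cone} give hardness for every $d\ge2$. The number of facets of $\Delta_\varphi$ is linear in the number $m$ of clauses, and coning preserves it. By the sparsification lemma \cite{IPZ01}, the Exponential Time Hypothesis rules out time $2^{o(m)}$ for 3-SAT.
\end{proof}

\section{On Constructible Complexes}\label{sec:cm}

The complexes of Section \ref{sec:two} have disconnected links, so they are not Cohen--Macaulay. We now use a different construction, in two stages. We first encode satisfiability in a pair $(X,A)$, and then turn the pair into a single constructible complex.

\subsection{A relative complex}

Let $G$ be the complex with facets
\[
T_1=1589,\quad T_2=1489,\quad T_3=1458,\quad T_4=1457,\quad T_5=4578,
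\]
and let $D$ be its subcomplex with facets $489$, $589$, $578$, $157$. The pair and its labels come from \cite{DGKM16}. The order $T_3,T_1,T_2,T_4,T_5$ is a shelling of $G$, and $D$ is shellable in the order listed. The triangles of $G$ outside $D$ are
\[
145,\ 147,\ 148,\ 149,\ 158,\ 159,\ 189,\ 457,\ 458,\ 478.
\]

We enlarge $\psi$ slightly. For each auxiliary clause $C$ take a new \emph{dummy} variable $\delta_C$, add the literal $\neg\delta_C$ to $C$, and add the one-literal main clause $\delta_C$. The new formula $\psi^+$ is satisfiable if and only if $\psi$ is. The dummy variables are needed only for constructibility.

For each variable of $\psi^+$ take a copy of $G$, called its \emph{gadget}. All gadgets share the vertices $5$ and $8$, and each has its own vertices $1,4,7,9$. For each clause take two new vertices $y,z$. For each occurrence of a variable in a clause add a \emph{wire}, consisting of the two tetrahedra
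\[
W=pqys,\qquad W'=qyzs.
\]
Here $y,z$ belong to the clause, and $p,q,s$ are the following vertices of the gadget.
\begin{center}
\begin{tabular}{lccc}
\toprule
occurrence & $p$ & $q$ & $s$\\
\midrule
negative, auxiliary & $1$ & $9$ & $5$\\
positive, auxiliary & $1$ & $7$ & $5$\\
positive, main & $4$ & $7$ & $8$\\
\bottomrule
\end{tabular}
\end{center}
All wires of one clause have the same vertex $s$. Let $X$ be the union of the gadgets and wires.

We \emph{mark} the edges $14,18,45$ of every gadget and the edges $pq,qy,yz$ of every wire. Thus $19$ and $47$ are marked in all gadgets, while $17$ is marked except in the dummy ones. A face is \emph{marked} if it contains a marked edge. Let $A$ be the subcomplex of unmarked faces. Every tetrahedron is marked, so $\dim A\le2$.

For each marked edge $e$ of a wire, we call the interval $[e,e\cup s]$ the \emph{port} at $e$. The marked faces of $W$ are $W$, the triangle $pqy$, and the ports at $pq$ and $qy$. Those of $W'$ are $W'$, the triangle $qyz$, and the ports at $qy$ and $yz$. Each of the triangles $pqy$ and $qyz$ lies in only one tetrahedron of $X$.

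\begin{lemma}\label{lem:rel}
The pair $(X,A)$ has a partitioning if and only if $\psi^+$ is satisfiable.
\end{lemma}

\begin{proof}
Suppose we have a partitioning. Every bottom contains a marked edge. Hence a tetrahedron that covers an edge has this edge as its bottom.

We first claim that if $T_1$ covers $159$ in some gadget, then $T_4$ does not cover $157$ and $T_5$ does not cover $478$. The triangles $149$ and $147$ lie only in $T_2$ and $T_4$, respectively. So we have
\[
R(T_1)\subseteq159,\qquad R(T_2)\subseteq149,\qquad R(T_4)\subseteq147.
\]
The edge $18$ lies only in $T_1,T_2,T_3$, which forces $R(T_3)=18$. Now $T_3$ covers $148$, so $R(T_2)\ne14$. The edge $14$ lies only in $T_2,T_3,T_4$, which forces $R(T_4)=14$. Finally, $45$ lies only in $T_3,T_4,T_5$, so $R(T_5)=45$. The claim follows.

Set a variable to false if its $T_1$ covers $159$, and to true otherwise. By the claim, a literal is true whenever the triangle $pqs$ of its wire is covered by a tetrahedron of the gadget.

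Now consider a clause. Its triangle $yzs$ is covered by $W'$ for one of its wires. This $W'$ also covers $qyz$, so $R(W')=yz$. The triangle $qys$ lies only in $W$ and $W'$, so $W$ covers it. As $W$ also covers $pqy$, we get $R(W)=qy$. The triangle $pqs$ lies only in $W$ and in one tetrahedron of the gadget, and the latter must cover it. So the clause contains a true literal.

Conversely, fix a satisfying assignment. In each gadget choose bottoms as follows.
\begin{center}
\begin{tabular}{cccccc}
\toprule
 & $R(T_1)$ & $R(T_2)$ & $R(T_3)$ & $R(T_4)$ & $R(T_5)$\\
\midrule
false & $19$ & $149$ & $18$ & $14$ & $45$\\
true & $18$ & $14$ & $45$ & $17$ ($147$ for a dummy) & $47$\\
\bottomrule
\end{tabular}
\end{center}
The first row partitions the marked faces of the gadget outside the ports of its positive occurrences. The second row partitions those outside the port of its negative occurrence.

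Select one true literal in each clause, and on each wire put
\[
\bigl(R(W),R(W')\bigr)=
\begin{cases}
(pq,\,qy) & \text{if its literal is false},\\
(qy,\,yz) & \text{if its literal is selected},\\
(qy,\,qyz) & \text{if its literal is true but not selected}.
\end{cases}
\]
In every case $W$ covers $pqy$, $W'$ covers $qyz$, and the port at $qy$ is covered once. The wire covers the port at $pq$ exactly when the gadget does not. The port at $yz$ is covered by the selected wire alone.
\end{proof}

\subsection{From the pair to a single complex}

In \cite{DGKM16}, many copies of a complex are glued along an induced subcomplex, so that some copy has none of its bottoms in that subcomplex. Our $A$ contains every vertex of $X$, and gluing along it would identify the copies completely. Instead we let the copies overlap in such a way that every unmarked face is shared by many of them and no marked face is shared at all.

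Give each vertex of $X$ one of the nine \emph{types} $1,4,5,7,7^*,8,9,y,z$ according to its name, where $7^*$ is used for the vertex $7$ of a dummy gadget. An edge of $X$ is marked if and only if its pair of types is one of
\[
14,\ 18,\ 45,\ 19,\ 17,\ 47,\ 47^*,\ 9y,\ 7y,\ 7^*y,\ yz.
\]
Let $\mathcal I$ be the family of all sets of types that contain none of these pairs. Its size $c$ is an absolute constant. Put $M:=|A|+1$ and $\Omega:=\{1,\dots,M\}^{\mathcal I}$.

For $\omega\in\Omega$ and a vertex $v$ of type $t$, define a new vertex
\[
v^\omega:=\bigl(v,\ (\omega_L)_{L\in\mathcal I,\ t\notin L}\bigr).
\]
So $v^\omega$ remembers $v$ and forgets the coordinates $\omega_L$ with $t\in L$. Applying $v\mapsto v^\omega$ to all faces gives copies $X^\omega$ of $X$ and $A^\omega$ of $A$. Define
\[
A^*:=\bigcup_{\omega\in\Omega}A^\omega,\qquad
\Delta:=B_3(A^*)\cup\bigcup_{\omega\in\Omega}X^\omega.
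\]
The complex $\Delta$ is pure of dimension three. Since $c$ is constant, it can be built in polynomial time.

\begin{lemma}\label{lem:copies}
\mbox{}
\begin{itemize}
\item[(i)] If $\sigma\in X$ is marked, then $\sigma^\omega$ lies neither in $B_3(A^*)$ nor in any $X^{\omega'}$ with $\omega'\ne\omega$.
\item[(ii)] $|A^*|<|\Omega|$.
\item[(iii)] $\Delta$ is partitionable if and only if $(X,A)$ has a partitioning.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The face $\sigma^\omega$ determines $\sigma$, so it is not in $A^*$. It avoids the vertices added in $B_3(A^*)$, so it is not in $B_3(A^*)$ either. Let $uv\subseteq\sigma$ be a marked edge. No $L\in\mathcal I$ contains the types of both $u$ and $v$. Hence every coordinate of $\omega$ is recorded in $u^\omega$ or in $v^\omega$, and $\sigma^\omega$ determines $\omega$.

(ii) The set $L$ of types of a face $\sigma\in A$ belongs to $\mathcal I$, and $\sigma^\omega$ does not depend on $\omega_L$. Therefore $|A^*|\le|A|\,M^{c-1}<M^c$.

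(iii) By (i), $\Delta$ is the disjoint union of $B_3(A^*)$ and the sets $X^\omega\setminus A^\omega$. A partitioning of $(X,A)$, together with Lemma \ref{lem:pad}(i), therefore gives one of $\Delta$.

Conversely, take a partitioning of $\Delta$. Different facets have different bottoms, and different copies $X^\omega$ have no facet in common. By (ii), there is an $\omega$ such that no facet of $X^\omega$ has its bottom in $A^*$. The intervals of these facets lie in $X^\omega\setminus A^\omega$. By (i), no other facet contains a face of this set. So they form a partitioning of $(X^\omega,A^\omega)$.
\end{proof}

\begin{lemma}\label{lem:constr}
The complex $\Delta$ is constructible.
\end{lemma}

\begin{proof}
Start with the shellable complex $B_3(A^*)$ and add the copies $X^\omega$ one after another. When we begin a copy, all of its unmarked faces are present. By Lemma \ref{lem:copies}(i), none of its marked faces is. We drop $\omega$ from the notation.

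We add the copy in \emph{pieces}, where a piece is a gadget or one tetrahedron of a wire. The marked faces common to two pieces, if there are any, form a single port. Add the pieces in this order:
\begin{enumerate}
\item the dummy gadgets;
\item the wires of the literals $\neg\delta_C$, first $W$ and then $W'$;
\item the wires of the positive auxiliary occurrences, first $W'$ and then $W$;
\item the remaining gadgets;
\item the remaining wires, first $W$ and then $W'$.
\end{enumerate}
Every piece is shellable. So it suffices to show that each piece meets the complex built before it in a pure shellable $2$-complex.

When a tetrahedron of a wire is added, at least one of its two ports is present. For $W'$ in step (3), this holds because step (2) supplied the port at $yz$ of every auxiliary clause. In the other cases the port comes from the gadget or from the other tetrahedron of the wire. If only one port is present, the new faces are those containing the marked edge of the other port. If both are present, the new faces are those containing $pqy$ or $qyz$, respectively. The intersection is thus a union of two or three triangles in the boundary of the tetrahedron, and is shellable.

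When a dummy gadget is added, the intersection consists of its unmarked faces, and these form $D$. When any other gadget is added, the intersection consists of its unmarked faces and the port $[17,157]$. These again form $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
By Lemmas \ref{lem:rel} and \ref{lem:copies}, the complex $\Delta$ is partitionable if and only if $\varphi$ is satisfiable. It is constructible by Lemma \ref{lem:constr}. This proves the case $d=3$, and Lemma \ref{lem:cone} gives all larger $d$.
\end{proof}

\section{The Stanley Depth of Ideals}\label{sec:ideals}

For ideals the relevant condition concerns the bottoms of the intervals. Call a partition of a complex into intervals \emph{low} if every bottom has at most two elements. The tops are arbitrary, and the complex need not be pure.

Let $\Gamma$ be a complex on $\{1,\dots,n\}$, and let $I$ be generated by the monomials $\prod_{i\notin F}x_i$, where $F$ runs over the facets of $\Gamma$. Taking complements in Lemma \ref{lem:hvz} gives
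\begin{equation}\label{eq:low}
\sdepth(I)\ge n-2\quad\Longleftrightarrow\quad\Gamma\text{ has a low partition}.
\end{equation}
In a low partition, an interval that contains a triangle also contains an edge of that triangle. An interval whose top is a tetrahedron contains an edge and at least two triangles.

We return to the formula $\psi$, without dummy variables, and define a complex $Y$. As before, each variable has a copy of $G$, and the copies share only the edge $58$ and its faces. This time we mark the seven edges
\[
14,\ 18,\ 45,\ 17,\ 19,\ 47,\ 49
\]
in every gadget. Each clause has three new vertices and a \emph{clause tetrahedron} $y_1y_2y_3s$, where $s=5$ for an auxiliary clause and $s=8$ for a main clause. Its $i$-th literal has a wire $W=pqys$, $W'=qyzs$, with $(y,z)=(y_i,y_{i+1})$ and indices taken modulo $3$. The vertices $p,q$ are now chosen as follows.
\begin{center}
\begin{tabular}{lccc}
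\toprule
occurrence & $p$ & $q$ & $s$\\
\midrule
negative, auxiliary & $1$ & $7$ & $5$\\
positive, auxiliary & $1$ & $9$ & $5$\\
positive, main & $4$ & $9$ & $8$\\
\bottomrule
\end{tabular}
\end{center}
We again mark $pq,qy,yz$ on every wire, and define marked faces and ports as before.

The unmarked triangles of $Y$ are $589$ and $578$ in each gadget, $pys$ and $qzs$ in each wire, and $y_3y_1s$ in each clause with two literals. Assign to them the edges
\[
59,\quad 57,\quad py,\quad qz,\quad y_3y_1,
\]
respectively, and call these their \emph{representatives}. Different triangles have different representatives.

We obtain $\Gamma$ from $Y$ by attaching two kinds of \emph{blockers}.
\begin{itemize}
\item For each unmarked triangle $\theta$, attach the boundary of the $4$-simplex spanned by $\theta$ and two new vertices.
\item For each unmarked edge $e$ that is not a representative, attach the $2$-skeleton of the $4$-simplex spanned by $e$ and three new vertices.
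\end{itemize}
No blocker contains a marked face.

\begin{lemma}\label{lem:block}
\mbox{}
\begin{itemize}
\item[(i)] In a low partition of $\Gamma$, no interval with top in $Y$ contains an unmarked edge.
\item[(ii)] The faces of $\Gamma$ other than the marked faces of $Y$ can be part of a low partition on their own: they split into intervals whose bottoms have at most two elements.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The blocker of an edge $e$ has ten edges and ten triangles. These triangles are facets of $\Gamma$, so each covers an edge. Hence one of them covers $e$.

The blocker of a triangle $\theta$ has five tetrahedra and ten triangles. Each tetrahedron covers at least two triangles, so one of them covers $\theta$. It also covers an edge of $\theta$. This edge is a representative, since all other unmarked edges are covered by their own blockers. Different triangles $\theta$ give different edges in this way, and there are as many representatives as unmarked triangles. So every unmarked edge is covered by a facet of a blocker.

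(ii) Label the vertices of each blocker by $\Z/5$. For the blocker of $\theta$, do this so that $\theta=\{0,1,3\}$ and its representative is $\{0,1\}$. The five intervals
\[
\bigl[\{i,i+1\},\ \{i,i+1,i+3,i+4\}\bigr],\qquad i\in\Z/5,
\]
are disjoint and contain all its triangles and tetrahedra. The only faces of $Y$ in them are $\theta$ and its representative.

For the blocker of $e$, use the ten intervals
\[
\bigl[\{i,i+1\},\{i,i+1,i+3\}\bigr],\qquad
\bigl[\{i-1,i+1\},\{i-1,i,i+1\}\bigr],\qquad i\in\Z/5.
\]
They are disjoint and contain all its triangles, and the only face of $Y$ in them is $e$. The remaining faces have at most two elements, and each can be an interval by itself.
\end{proof}

\begin{lemma}\label{lem:low}
The complex $\Gamma$ has a low partition if and only if $\psi$ is satisfiable.
\end{lemma}

\begin{proof}
Suppose we have a low partition. By Lemma \ref{lem:block}(i), every tetrahedron of $Y$ covers a marked edge. A clause tetrahedron therefore covers the edge $yz$ of one of its wires. Then $W'$ must cover $qy$, and $W$ must cover $pq$. Set a variable to false if its edge $17$ is covered by a wire, and to true otherwise. To see that this satisfies $\psi$, it suffices to show that wires cannot cover both $17$ and one of $19$, $49$ in the same gadget.

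Assume they do. Five marked edges remain for the five tetrahedra of the gadget, so each covers exactly one. In particular, each of the seven marked edges is covered by a tetrahedron.

The interval containing $478$ has its top in $Y$, so it contains a marked edge of $478$. This can only be $47$. Its top is then a tetrahedron containing $478$, that is, $T_5$. In the same way, the interval containing $147$ has top $T_4$ and contains an edge of $147$. As $17$ and $47$ are covered elsewhere, $T_4$ covers $14$. The edge $45$ lies only in $T_3,T_4,T_5$, so $T_3$ covers it. Now both $T_3$ and $T_4$ cover $145$, a contradiction.

Conversely, fix a satisfying assignment. In each gadget choose bottoms as follows.
\begin{center}
\begin{tabular}{ccccccl}
\toprule
 & $R(T_1)$ & $R(T_2)$ & $R(T_3)$ & $R(T_4)$ & $R(T_5)$ & marked faces left over\\
\midrule
false & $19$ & $49$ & $18$ & $14$ & $45$ & $[17,157]$, $[47,478]$\\
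true & $18$ & $14$ & $45$ & $17$ & $47$ & $[19,159]$, $[49,489]$\\
\bottomrule
\end{tabular}
\end{center}
The port at $pq$ of every true literal is left over.

Select one true literal in each clause. On its wire put $R(W)=pq$ and $R(W')=qy$, and give the clause tetrahedron the bottom $yz$. On every other wire put $R(W)=qy$ and $R(W')=yz$. Any interval in the last column that has not been used becomes an interval of the partition. This partitions the marked faces of $Y$, and every bottom is an edge. Lemma \ref{lem:block}(ii) completes the partition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sdepth}]
In all three cases the set $\mathcal P$ of Lemma \ref{lem:hvz} has $O(n^4)$ elements and can be listed in polynomial time. So the problems are in NP.

The Stanley--Reisner ideal of a $d$-complex is generated in degrees at most $d+2$, so for fixed $d$ it can be computed from the facets in polynomial time. Part (a) now follows from Theorem \ref{thm:part} with $d=2$ and Lemma \ref{lem:hvz}. Part (b) follows in the same way from Theorem \ref{thm:cm} with $d=3$, because the ring of a constructible $3$-complex is Cohen--Macaulay of depth $4$.

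For (c), the complex $\Gamma$ is built in polynomial time and its facets have at most four vertices. The associated ideal is therefore generated in degrees at least $n-4$. Hardness follows from \eqref{eq:low} and Lemma \ref{lem:low}.
\end{proof}

\begin{remark}
Unless $\mathrm{NP}=\mathrm{coNP}$, Theorem \ref{thm:cm} rules out any characterization of the non-partitionable Cohen--Macaulay $3$-complexes by obstructions that can be checked in polynomial time. The complexes in our reductions are not manifolds, and we make no claim about the complexity of partitioning balls or spheres.
\end{remark}

\end{document}
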